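\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\title{The Round Complexity of Learning a Game,\\ With and Without Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many rounds a principal needs to learn a normal-form game by paying and signaling to no-regret agents, a problem introduced by Zhang, Lin, Chen and Sandholm. Consider $n$ agents, $M$ action profiles, and regret at most $C\sqrt T$ under each signal. We show that, for small precision $\eps$, the answer is $\Theta(n^2M^2C^2/\eps^2)$. This improves both known bounds and closes the gap between them. If the regret under a signal is instead at most $C$ times the square root of its number of uses, the answer is $\Theta(nMC^2/\eps^2)$. This improves a recent upper bound of Yorulmaz and Ba\c{s}ar by a factor of $n^2$. Finally, we show that signals are necessary. With payments alone, learning a game with two actions per agent to constant precision takes $2^{\Omega(M)}$ rounds.
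\end{abstract}

\section{Introduction}

A principal who wants to influence a group of agents must usually begin by finding out what they want. Inverse game theory traditionally infers this from equilibrium play \citep{KS15}. \citet{ZLCS26} proposed an active version of the problem that needs no equilibrium assumption. The agents run arbitrary no-regret algorithms, and the principal experiments on them with \emph{payments} and \emph{signals}. Those authors proved that polynomially many rounds suffice to learn the game.

Their work leaves two basic matters open. First, their upper and lower bounds differ by a polynomial in the size of the game. Second, their multi-agent algorithm relies on signals, and they ask what payments can achieve alone. We therefore ask:
\begin{quote}
\centering\itshape How many rounds does it take to learn a game from no-regret agents,\\ and can it be done efficiently without signals?
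\end{quote}
We answer the first question up to a constant factor when the precision is small, and we answer the second in the negative.

\subsection{Overview of our results}

There are $n$ agents, and agent $i$ has $m_i$ actions. Let $m=\max_i m_i$ and $M=\prod_i m_i$. Two regret assumptions have been studied. In the \emph{horizon model} of \citet{ZLCS26}, an agent's regret under each signal is at most $C\sqrt T$, where $T$ is the total number of rounds. In the more restrictive \emph{local model} of \citet{YB26}, it is at most $C\sqrt N$ for a signal that has been sent $N$ times. Our main result covers both.

\begin{theorem}[Informal version of Theorems~\ref{th:upper} and~\ref{th:lower}]
For $\eps\le 1/(160m^2)$, the number of rounds needed to learn a game to precision $\eps$ is $\Theta(n^2M^2C^2/\eps^2)$ in the horizon model and $\Theta(nMC^2/\eps^2)$ in the local model.
\end{theorem}

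\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Model & Previous upper bound & Previous lower bound & This paper\\
\midrule
Horizon & $O\big(\frac{nm^3M^3+n^4m^4M^2C^2}{\eps^2}\big)$ & $\Omega\big(\frac{nM\log(1/\eps)}{\log M}+\frac{C^2}{\eps^2}\big)$ & $\Theta\big(\frac{n^2M^2C^2}{\eps^2}\big)$\\[6pt]
Local & $O\big(\frac{n^3M}{\eps^2}\big)$, with $C$ suppressed & as above & $\Theta\big(\frac{nMC^2}{\eps^2}\big)$\\
\bottomrule
\end{tabular}
\caption{Learning with signals. The previous local upper bound is from \citet{YB26}. The other previous bounds are from \citet{ZLCS26}.}
\end{table}

The hidden constants are absolute. For larger $\eps$, up to $1/10$, the upper bounds are unchanged and the lower bounds lose only their factors of $n\le\log_2M$. The lower bounds also cover randomized principals once $C$ exceeds a threshold of square-root-logarithmic size.

Our algorithm runs one short test for each utility entry, and prolongs a test only when the other agents are seen to disturb it. For the lower bound, we build a game with the following property: whatever the payments, there is a pure equilibrium that gives evidence about at most two of the entries under study. The principal must then spend separate rounds on a constant fraction of all $nM$ entries.

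We then remove the signals. Let $\kappa=M/\min_i m_i$ be the largest number of opponent profiles that an agent faces.

\begin{theorem}[Informal version of Proposition~\ref{pr:nosig} and Theorem~\ref{th:nosig}]
Let $n\ge2$, and let $\eps$ be at most a small constant times $1/m$. Without signals, the number of rounds needed in the horizon model lies between
\[
C^2\cdot\Omega\big(1/(m\eps)\big)^{\kappa/3}\qquad\text{and}\qquad C^2\cdot O\big(nm^2/\eps\big)^{2n\kappa}.
\]
In particular, with two actions per agent, some constant precision requires $2^{\Omega(M)}$ rounds.
\end{theorem}

\subsection{Related research}

\emph{Learning a game through payments} from no-regret agents begins with \citet{ZLCS26}, and we reuse several of their ideas. These are running gradient descent on the payments against the agent, holding the other agents in place with paid recommendations, and hiding a small change of utility inside the regret allowance. They also identify negative regret as the obstacle to their analysis without signals. We prove that this obstacle defeats every algorithm.

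\emph{Testing one utility entry at a time}, under new signals, is the approach of \citet{YB26}, the closest later work. They also treat extensive-form games and steering, which we do not. Their algorithm gives every agent a new signal in every epoch. We give a new signal only to the agent under test, so that the disobedience of the others can be bounded once for the whole run. For constant $n$, our lower bound shows that their dependence on $M$ and $\eps$ is optimal. \citet{ABWB26} study a related problem with recommendations and no payments.

\emph{Constructing badly behaved no-regret agents} by following a prescribed plan, and reverting to a standard algorithm if regret grows, is a known device \citep{CHJ20,BSV23}. \citet{CHJ20} also show that negative regret permits pathological behavior in mechanism design. Our plans use the potential maximizers of \citet{MS96}, and the proof of Theorem~\ref{th:lower} uses a supermodularity argument in the style of \citet{Top78}.

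\section{Preliminaries}

\paragraph{Normal-form games.}
Agent $i\in[n]$ has action set $A_i=\{0,\dots,m_i-1\}$, where $m_i\ge2$. Note that $\sum_i m_i\le M$. Write $A=\prod_iA_i$ and $A_{-i}=\prod_{j\ne i}A_j$. A game is a tuple $U$ of utility functions $U_i:A\to[0,1]$. Given payment functions $P_i:A_i\to[0,B]$, agent $i$ receives the reward $U_i(a)+P_i(a_i)$. This lies in $[0,\beta]$, where $\beta:=B+1$. The agent's one-round regret against action $b$ is
\[
r_i^U(b;a,P):=U_i(b,a_{-i})+P_i(b)-U_i(a)-P_i(a_i).
\]
We extend this to mixed or correlated profiles by taking the expectation over $a$.

\paragraph{Common-interest games.}
Suppose that $U_i=\Phi$ for all $i$. Define the \emph{potential} $\Psi(a):=\Phi(a)+\sum_iP_i(a_i)$. Then $r_i^U(b;a,P)=\Psi(b,a_{-i})-\Psi(a)$. In particular, no agent has positive regret at a maximizer of $\Psi$.

\paragraph{No-regret learning and concentration.}
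We use two published facts.
\begin{itemize}
\item[(F1)] With at most $m$ actions and rewards in $[0,\beta]$, multiplicative weights with a decreasing step size has regret at most $2\beta\sqrt{N\ln m}$ after $N$ rounds, for every $N$ and every reward sequence \citep[Theorem~2.3]{CL06}.
\item[(F2)] If $Z_0=0,Z_1,\dots,Z_N$ is a martingale in a Euclidean space with $\|Z_t-Z_{t-1}\|_2\le c$, then $\Pr[\max_t\|Z_t\|_2\ge z]\le2\exp(-z^2/(2c^2N))$ \citep[Theorem~3.5]{Pin94}.
\end{itemize}

\section{Our Problem: Learning in Few Rounds}

We use the protocol of \citet{ZLCS26}. Throughout, $B\ge2$, $C\ge1$ and $0<\eps\le1/10$. The principal knows these parameters, the action sets and the horizon $T$, but does not know $U$. In round $t$:
\begin{enumerate}
\item The principal picks a payment function $P_i^t:A_i\to[0,B]$ and a signal $s_i^t$ for each agent $i$.
\item The agents see their signals, but not the current payments, and pick mixed strategies $x_i^t$.
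\item The principal sees $x^t$, and the agents collect their rewards.
\end{enumerate}
A principal \emph{without signals} is one whose signals never change.

\paragraph{Agents' regret.}
For every agent $i$, action $b$, signal $s$ and time $t\le T$, we assume
\begin{equation}\label{eq:regret}
\sum_{\tau\le t:\ s_i^\tau=s}r_i^U(b;x^\tau,P^\tau)\ \le\ g(N):=
\begin{cases}C\sqrt T&\text{in the horizon model,}\\ C\sqrt N&\text{in the local model,}\end{cases}
\end{equation}
where $N$ is the number of terms in the sum. Nothing else is assumed about the agents. In particular, \citet{ZLCS26} explicitly allow them to run one centralized algorithm, and our lower bounds use this freedom.

\paragraph{Our goal.}
An estimate $\tilde U$ is \emph{$\eps$-accurate} for $U$ if there are functions $W_i:A_{-i}\to\R$ with $|U_i(a)+W_i(a_{-i})-\tilde U_i(a)|\le\eps$ for all $i$ and $a$. A possibly randomized principal \emph{$\eps$-learns in $T$ rounds} if its output is $\eps$-accurate with probability at least $9/10$, for every game and all agents who always obey \eqref{eq:regret}. Our algorithms give a stronger guarantee: they are deterministic, pay at most $2$ per agent per round, and are correct on every play that obeys \eqref{eq:regret}.

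\section{Learning a Game in the Optimal Number of Rounds}\label{sec:signals}

We first estimate one utility difference of one agent. We then assemble these estimates for many agents, and finally prove the matching lower bound.

\subsection{The single-agent case}

Let the agent have utility vector $u$, fix an action $a\ne0$, and let $\Delta=u[0]-u[a]\in[-1,1]$. Algorithm~\ref{alg:one} is a one-dimensional version of the gradient method of \citet{ZLCS26}. It lowers a bonus $q$ on action $a$ when the agent favors $a$, and raises it otherwise.

\begin{algorithm}[h]
\caption{Comparing action $a$ with action $0$}\label{alg:one}
\begin{algorithmic}[1]
\State $q_1\gets0$
\For{$t=1,2,\dots$}
\State offer payment $1$ for action $0$, payment $1+q_t$ for action $a$, and $0$ for the other actions
\State observe the probability $z_t$ that the agent places on $a$
\State $q_{t+1}\gets$ the point of $[-1,1]$ nearest to $q_t-\eps(z_t-\frac12)$
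\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{le:one}
Suppose the agent's regret over the first $N$ rounds of Algorithm~\ref{alg:one} is at most $R$. Then the average bonus $\bar q$ over those rounds satisfies
\[
|\bar q-\Delta|\le\frac{2R}N+\frac1{\eps N}+\frac\eps4 .
\]
\end{lemma}
\begin{proof}
Let $e_t=q_t-\Delta$ and $v=u[0]+1$. Action $0$ earns $v$, action $a$ earns $v+e_t$, and every other action earns at most $1\le v$. So the agent earns at most $v+z_te_t$. The regret bounds against $0$ and against $a$ therefore give
\begin{equation}\label{eq:two}
-\sum_tz_te_t\le R\qquad\text{and}\qquad\sum_t(1-z_t)e_t\le R .
\end{equation}
Projecting onto $[-1,1]$ does not increase the distance to $\Delta$, so $e_{t+1}^2\le e_t^2-2\eps(z_t-\frac12)e_t+\eps^2/4$. Summing and using $e_1^2\le1$ yields
\[
\sum_t\big(z_t-\tfrac12\big)e_t\le\frac1{2\eps}+\frac{\eps N}8 .
\]
Adding this to each inequality in \eqref{eq:two} gives $\frac12|\sum_te_t|\le R+\frac1{2\eps}+\frac{\eps N}8$. Now divide by $N/2$.
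\end{proof}

\subsection{The multi-agent case}

To test agent $i$ against a profile $y\in A_{-i}$, we recommend $y_j$ to each other agent $j$ and pay for obedience. The others could concentrate all of their disobedience in one test, and it would be wasteful to make every test long enough to withstand this. Since disobedience is observable, Algorithm~\ref{alg:many} prolongs only the tests in which it occurs. It uses at most $M+m_i$ signals for agent $i$.

\begin{algorithm}[h]
\caption{Learning a game with adaptive test lengths}\label{alg:many}
\begin{algorithmic}[1]
\For{each agent $i$, profile $y\in A_{-i}$ and action $a\in A_i\setminus\{0\}$}
\State pick a new signal $s\notin A_i$, restart Algorithm~\ref{alg:one} for action $a$, and set $N\gets0$, $D\gets0$
\Repeat
\State send $s$ to agent $i$, and pay agent $i$ as in the next round of Algorithm~\ref{alg:one}
\State send $y_j$ to each $j\ne i$, and offer $2$ for action $y_j$ and $0$ for the other actions
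\State observe $x$, and set $N\gets N+1$, $D\gets D+\sum_{j\ne i}(1-x_j[y_j])$
\Until{$N\ge\max\{L,\,16D/\eps\}$}
\State $\tilde U_i(a,y)\gets-\bar q$ and $\tilde U_i(0,y)\gets0$
\EndFor
\State\Return $\tilde U$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:upper}
Algorithm~\ref{alg:many} returns an $\eps$-accurate estimate within $T$ rounds
\begin{itemize}
\item[(a)] in the horizon model, if $T\ge625\,n^2M^2C^2/\eps^2$ and $L=\lceil8C\sqrt T/\eps\rceil$;
\item[(b)] in the local model, if $T\ge400\,nMC^2/\eps^2$ and $L=\lceil64C^2/\eps^2\rceil$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Accuracy.} Consider a completed test. Agent $i$'s signal was new, so its regret during the test is at most $g(N)$. Replacing $x_{-i}$ by $y$ changes any expected utility by at most $\sum_{j\ne i}(1-x_j[y_j])$. Hence Lemma~\ref{le:one} applies to $u=U_i(\cdot,y)$ with $R=g(N)+2D$. In both models, $N\ge L$ implies $g(N)/N\le\eps/8$ and $N\ge4/\eps^2$. The stopping rule also gives $D/N\le\eps/16$. So the error is at most
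\[
\frac{2g(N)}N+\frac{4D}N+\frac1{\eps N}+\frac\eps4\le\eps .
\]
Thus $\tilde U$ is $\eps$-accurate, with $W_i(y)=-U_i(0,y)$.

\emph{Length.} Suppose that the algorithm has not finished after $T$ rounds. A test that has run for $N$ rounds did not stop after $N-1$ rounds, so $N\le L+16D/\eps$. There are fewer than $nM$ tests. Therefore
\begin{equation}\label{eq:length}
T<nML+16D^*/\eps,
\end{equation}
where $D^*$ is the sum of the counters $D$ over all tests so far.

Whenever agent $j$ receives a signal $b\in A_j$, action $b$ earns at least $1$ more than any other action. So the sum of $1-x_j[b]$ over these $N_{j,b}$ rounds is at most $g(N_{j,b})$. It follows that $D^*\le\sum_{j,b}g(N_{j,b})$, a sum with at most $M$ terms.

In case (a), $D^*\le MC\sqrt T$ and $L\le9C\sqrt T/\eps$. Then \eqref{eq:length} gives $\sqrt T<25nMC/\eps$, a contradiction.

In case (b), $\sum_{j,b}N_{j,b}\le nT$, so $D^*\le C\sqrt{nMT}$ by Cauchy--Schwarz. Let $X=C\sqrt{nM}/\eps\le\sqrt T/20$. Then \eqref{eq:length} gives $T<65X^2+16X\sqrt T\le(\frac{65}{400}+\frac{16}{20})T<T$, again a contradiction.
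\end{proof}

\subsection{Lower bound}

We look for a single way of playing that has low regret in many games at once. It is convenient to pretend at first that the agents see the current payments.

A \emph{script} is a deterministic rule that reads the payments and signals of rounds $1,\dots,t$ and outputs a distribution $\mu^t$ on $A$. A game $U$ \emph{survives} an input of length $T$ if \eqref{eq:regret} holds with $\mu^\tau$ in place of $x^\tau$ and $C/4$ in place of $C$. From now on, let $\delta:=5\eps$.

\begin{lemma}\label{le:script}
Assume $C\ge12\beta\sqrt{\ln(20nm)}$ in the horizon model, or $C\ge12\beta\sqrt{\ln(20nmT^2)}$ in the local model. Let $\mathcal U$ be a nonempty finite family of games, each obtained from a game $U^0$ by changing one entry of one utility function by $\delta$. Suppose that, under some script, $U^0$ and at least half of $\mathcal U$ survive each input of length $T$. Then no principal $\eps$-learns in $T$ rounds. For principals without signals, it suffices to consider inputs with constant signals.
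\end{lemma}
\begin{proof}[Proof sketch]
The agents run the script on the conditional expectations of the payments, and switch to multiplicative weights if their regret becomes large. In a surviving game they rarely switch, so the principal cannot tell the surviving games apart. Appendix~\ref{app:script} has the full proof.
\end{proof}

\begin{theorem}\label{th:lower}
Let $\ell=2$ if $\eps\le1/(160m^2)$, and let $\ell=n$ otherwise. Suppose that some principal, using any number of signals, $\eps$-learns in $T$ rounds.
\begin{itemize}
\item[(a)] In the horizon model, if $C\ge12\beta\sqrt{\ln(20nm)}$, then $T\ge\big(\frac{nMC}{80\,\ell\,\eps}\big)^2$.
\item[(b)] In the local model, if $C\ge30\beta\sqrt{\ln(MC/\eps)}$, then $T\ge\frac{nMC^2}{1600\,\ell\,\eps^2}$.
\end{itemize}
For a deterministic principal that is correct on every play obeying \eqref{eq:regret}, both bounds hold without the conditions on $C$.
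\end{theorem}
\begin{proof}
\emph{The games.} For an integer $\theta$, let $k(a)$ be the integer in $(-4m,4m]$ congruent to $\theta+\sum_ia_i$ modulo $8m$. Define
\[
\Phi(a)=\frac12+\frac{k(a)^2}{32m^2}\in\big[\tfrac12,1\big],\qquad F=\{a\in A:-2m<k(a)\le2m\}.
\]
Each profile lies in $F$ for half of the residues $\theta$, so we can fix $\theta$ with $|F|\ge M/2$. In $U^0$, all agents have utility $\Phi$. For $i\in[n]$ and $a\in F$, the game $U^{i,a}$ is obtained by lowering $U_i(a)$ by $\delta\le1/2$. These games form $\mathcal U$, and $|\mathcal U|\ge nM/2$.

\emph{The script.} In every round, play the lexicographically first maximizer of the potential $\Psi$. Then $U^0$ always survives. Say that a round \emph{charges} $(i,a)$ if $a\in F$ is played and $\Psi(a)-\Psi(b,a_{-i})<\delta$ for some $b\ne a_i$.

\emph{A game with few charges survives.} In $U^{i,a}$, the agents other than $i$ never have positive one-round regret. If $a$ is not played, lowering $U_i(a)$ cannot increase agent $i$'s regret. If $a$ is played, its regret against each $b\ne a_i$ increases by $\delta$. So agent $i$'s one-round regret is at most $\delta$ in rounds that charge $(i,a)$, and at most $0$ in all other rounds.

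With $Q$ charges in total, the regret under a signal sent $N$ times is therefore at most $\delta\min\{Q,N\}\le\delta\sqrt{QN}$. Hence $U^{i,a}$ survives if $Q\le Q^*$, where
\[
Q^*=\frac{C\sqrt T}{20\eps}\ \text{ in the horizon model},\qquad Q^*=\frac{C^2}{400\eps^2}\ \text{ in the local model}.
\]

\emph{A round charges at most $\ell$ pairs.} This is clear for $\ell=n$. Suppose that $\eps\le1/(160m^2)$ and that a round charges three pairs at the profile $a$. Two of the three witnessing deviations move in the same direction. Say they change the actions of agents $i$ and $j$ by $d_i$ and $d_j$, where $d_id_j\ge1$. Let $a^i$, $a^j$ and $a^{ij}$ be the profiles after one or both of these deviations.

Since $a\in F$ and $|d_i|,|d_j|<m$, the values of $k$ at these profiles are $k(a)+d_i$, $k(a)+d_j$ and $k(a)+d_i+d_j$. Using $\Psi(a)\ge\Psi(a^{ij})$, and then canceling the payments, we get
\[
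2\Psi(a)-\Psi(a^i)-\Psi(a^j)\ \ge\ \Psi(a)+\Psi(a^{ij})-\Psi(a^i)-\Psi(a^j)\ =\ \frac{2d_id_j}{32m^2}\ \ge\ 2\delta .
\]
But the left side is less than $2\delta$ by the definition of a charge, a contradiction.

\emph{Counting.} In case (b) we may assume $T\le nMC^2/\eps^2$, which gives $20nmT^2\le(MC/\eps)^6$. So Lemma~\ref{le:script} applies in both cases, and on some input more than half of $\mathcal U$ fails to survive. Counting charges on that input gives $\ell T\ge(nM/4)\,Q^*$. This rearranges to (a) and (b).

For the last claim, run the script against the deterministic principal. The script plays pure profiles, so the resulting play obeys \eqref{eq:regret} in every surviving game. An $\eps$-accurate estimate determines each difference $U_i(a)-U_i(b,a_{-i})$ to within $2\eps$. As $\delta>4\eps$, no estimate is accurate for both $U^0$ and $U^{i,a}$. So no game of $\mathcal U$ can survive, and the same count applies.
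\end{proof}

\section{Learning a Game without Signals}\label{sec:nosig}

In this section we use the horizon model with $n\ge2$ agents and no signals. Recall that $\kappa=M/\min_im_i$.

\subsection{Upper bound}

A principal that cannot reset the agents' regret can still outlast it, by making each experiment much longer than the whole history before it.

\begin{proposition}\label{pr:nosig}
If $T\ge C^2(10nm^2/\eps)^{2n\kappa}$, then a principal without signals can $\eps$-learn in $T$ rounds.
\end{proposition}
\begin{proof}[Proof sketch]
Run the multi-agent algorithm of \citet{ZLCS26} without its signals, and let the lengths of its at most $n\kappa$ phases grow geometrically. Appendix~\ref{app:outlast} has the full proof.
\end{proof}

\subsection{Lower bound}

The geometric growth above cannot be avoided.

\begin{theorem}\label{th:nosig}
Suppose that $C\ge12\beta\sqrt{\ln(20nm)}$ and that $\Lambda:=\lfloor1/(1920\,\beta m\eps)\rfloor$ is at least $2$. If a principal without signals $\eps$-learns in $T$ rounds, then $T\ge C^2\Lambda^{\kappa/3}$.
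\end{theorem}
\begin{proof}[Proof sketch]
The agents conceal agent $1$'s utility at $\kappa/3$ opponent profiles. When the payments make agent $1$ nearly indifferent at such a profile $y$, it mixes evenly between two actions. This costs agent $1$ regret $O(\eps)$. It also gives every other agent $j$ regret $-\Omega(1/m)$ against each action other than $y_j$.

When the principal later examines a different profile, the other agents spend this reserve. They deviate with probability $O(\eps)$, and agent $1$ cancels its regret by responding to their deviations. One round at $y$ funds $\Lambda$ such rounds at other profiles. To uncover a new profile, the principal must exhaust the existing reserve, and in doing so it creates a reserve $\Lambda$ times as large. Appendix~\ref{app:tokens} has the full proof.
\end{proof}

For example, take two actions per agent and the constant precision $\eps=1/(7680\beta)$. Without signals the principal needs $C^2\,2^{M/6}$ rounds. With signals, $O(C^2M^2\log^2M)$ rounds suffice by Theorem~\ref{th:upper}.

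\section{Conclusions and Future Directions}

We determined the round complexity of learning a game to small precision under both regret assumptions, and showed that signals give an exponential saving. Several questions remain.
\begin{itemize}
\item Our lower bounds match in $n$ only for $\eps\le1/(160m^2)$. Can coarser estimates be obtained for many agents in parallel?
\item Algorithm~\ref{alg:many} uses up to $M+m_i$ signals for agent $i$, whereas the slower algorithm of \citet{ZLCS26} uses $m_i+1$. How many signals does the optimal rate require?
\item Without signals, the exponents in our two bounds differ by a factor of order $n$. Which is correct?
\item Our lower bounds use agents who coordinate. Signals may be unnecessary against specific algorithms, such as independent copies of multiplicative weights.
\end{itemize}

\appendix

\section{Details omitted from Section~\ref{sec:signals}}

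\subsection{Proof of Lemma~\ref{le:script}}\label{app:script}

Fix a principal. We first define a \emph{scripted process} that does not depend on the game. Let $\mathcal G_t$ be generated by the payments and actions of the rounds before $t$, together with the signals of rounds $1,\dots,t$. In round $t$, the agents compute $\bar P^t=\mathbb E[P^t\mid\mathcal G_t]$, whose entries lie in $[0,B]$. They give $(\bar P^\tau,s^\tau)_{\tau\le t}$ to the script, draw $a^t\sim\mu^t$ with fresh randomness, and play $a^t$. Survival below refers to this input.

\paragraph{The realized regret is close to the scripted regret.}
Fix a game $U$, an agent $i$ and an action $b$. Let
\[
\xi_t=r_i^U(b;a^t,P^t)-r_i^U(b;\mu^t,\bar P^t).
\]
Given $\mathcal G_t$, the profile $a^t$ is independent of $P^t$. Also, $r_i^U$ is affine in the payments. So $\mathbb E[\xi_t\mid\mathcal G_t]=0$, and clearly $|\xi_t|\le2\beta$. Number agent $i$'s signals in order of first use. There are at most $T$ of them, and the number of $s_i^t$ is $\mathcal G_t$-measurable.

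In the horizon model, let the $k$th coordinate of $Z_t\in\R^T$ be the sum of $\xi_\tau$ over the rounds $\tau\le t$ that carry the $k$th signal. This is a martingale with increments of norm at most $2\beta$. By (F2), the probability that any coordinate ever exceeds $C\sqrt T/4$ is at most $2\exp(-C^2/(128\beta^2))$.

In the local model, fix $k,N\le T$. List the values of $\xi$ at the first $N$ uses of the $k$th signal, padding with zeros if there are fewer uses. Whether round $t$ is such a use is $\mathcal G_t$-measurable, so this list is a martingale difference sequence. By (F2), its sum exceeds $C\sqrt N/4$ with probability at most $2\exp(-C^2/(128\beta^2))$.

Take a union bound over the at most $nm$ pairs $(i,b)$, and in the local model also over the $T^2$ pairs $(k,N)$. By the assumption on $C$, we obtain an event $E_U$ of probability at least $9/10$ with the following property. If $E_U$ occurs and $U$ survives, then the realized play obeys \eqref{eq:regret} in $U$ with $C/2$ in place of $C$.

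\paragraph{The agents.}
In game $U$, the agents follow the scripted process until \eqref{eq:regret} with $C/2$ is first violated. From then on, each agent runs a new copy of the algorithm in (F1) for each signal. The regret under a signal sent $N\ge1$ times is then always at most
\[
g(N)/2+\beta+2\beta\sqrt{N\ln m}\le g(N).
\]
So these agents always obey \eqref{eq:regret}. Couple their interaction with the scripted process by using the same randomness. If $E_U$ occurs and $U$ survives, they never switch, and the principal's output is the same in both.

\paragraph{The principal errs.}
An $\eps$-accurate estimate determines each difference $U_i(a)-U_i(b,a_{-i})$ to within $2\eps$. Since $\delta>4\eps$, an estimate that is accurate for $U^0$ is inaccurate for every game in $\mathcal U$.

Give $U^0$ weight $1/2$, and spread weight $1/2$ evenly over $\mathcal U$. In every run of the scripted process, the surviving games for which the output is inaccurate have total weight at least $1/4$. So there is a game $U$ such that, with probability at least $1/4$, $U$ survives and the output is inaccurate for $U$. Against the agents above in this game, the principal errs with probability at least $1/4-1/10>1/10$. \qed

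\section{Details omitted from Section~\ref{sec:nosig}}

\subsection{Proof of Proposition~\ref{pr:nosig}}\label{app:outlast}

There is one phase for each agent $i$ and each $y\in A_{-i}$, so there are at most $n\kappa$ phases. For a phase that starts after $t_0$ rounds, let $R=C\sqrt T+3t_0$. The phase lasts $L=\lceil2nm^2R/\eps\rceil$ rounds. The next value of $R$ is then $R+3L\le(10nm^2/\eps)R$. So the total length is at most $C\sqrt T(10nm^2/\eps)^{n\kappa}\le T$.

During the phase, each $j\ne i$ is offered $2$ for $y_j$ and $0$ for its other actions. Agent $i$ is offered a vector $p^t$ in
\[
\mathcal P=\Big\{p\in[0,2]^{m_i}:\sum\nolimits_bp[b]=m_i\Big\}.
\]
The first vector is $\mathbf 1$, and $p^{t+1}$ is the Euclidean projection of $p^t-\eta x_i^t$ onto $\mathcal P$, where $\eta=\sqrt{m_i/L}$. The estimate $\tilde U_i(\cdot,y)$ is $-\bar p$, where $\bar p$ is the average of $p^t$ over the phase.

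Rewards lie in $[0,3]$, so the regret against any action before the phase is at least $-3t_0$. Hence every agent's regret within the phase is at most $R$. As in the proof of Theorem~\ref{th:upper}, the total disobedience of the others is at most $(n-1)R$. So agent $i$'s regret with $x_{-i}^t$ replaced by $y$ is at most $2nR$.

Let $u$ be $U_i(\cdot,y)$ minus its mean, so that $\mathbf 1-u\in\mathcal P$. Telescoping the squared distance from $p^t$ to $\mathbf 1-u$, as in \citet{Zin03}, gives
\[
\sum_t\langle u+p^t-\mathbf 1,x_i^t\rangle\le\frac{m_i}{2\eta}+\frac{\eta L}2\le\sqrt{mL}.
\]
Adding agent $i$'s regret bound shows that every coordinate of $u+\bar p-\mathbf 1$ is at most $(\sqrt{mL}+2nR)/L$. These coordinates sum to zero, and $\sqrt L\le\sqrt T\le R$. Therefore
\[
\|u+\bar p-\mathbf 1\|_\infty\le\frac{m(\sqrt m+2n)R}L\le\frac{2nm^2R}L\le\eps .
\]
So $-\bar p$ is within $\eps$ of $U_i(\cdot,y)$ plus a constant. \qed

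\subsection{Proof of Theorem~\ref{th:nosig}}\label{app:tokens}

Relabel the agents so that agent $1$ has the fewest actions. Then $|A_{-1}|=\kappa$. Set $\gamma=1/(6m)$ and $\lambda=4\delta$, so that $\Lambda=\lfloor\gamma/(16\lambda\beta)\rfloor$. Since $\Lambda\ge2$, we have
\begin{equation}\label{eq:const}
2\lambda\beta\Lambda\le\frac\gamma8,\qquad2\lambda\beta\le\frac\gamma{16},\qquad2\lambda\le\frac14,\qquad\delta\le\frac\gamma4\le\frac1{24}.
\end{equation}

\paragraph{The games.}
For $y\in A_{-1}$, let $w(y)=\sum_{j\ge2}y_j$ and $\chi(y)=(w(y)+\theta)\bmod3$. Choose the integer $\theta$ so that $Y=\{y:\chi(y)=1\}$ has at least $\kappa/3$ elements. Define
\[
d(y)=\frac{\chi(y)}3+\frac{w(y)\bmod m}{6m},\qquad
\Phi(a_1,y)=\begin{cases}0&\text{if }a_1=0,\\ d(y)&\text{if }a_1\ne0.\end{cases}
\]
In $U^0$, all agents have utility $\Phi$. For $y\in Y$, the game $U^y$ is obtained by raising $U_1(0,y)$ to $\delta$. Let $\mathcal U=\{U^y:y\in Y\}$.

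\begin{lemma}\label{le:d}
\begin{itemize}
\item[(i)] If $y,y'\in A_{-1}$ differ in exactly one coordinate, then $|d(y)-d(y')|\ge\gamma$.
\item[(ii)] For distinct $y,y^*\in Y$, there are $y^+,y^-\in A_{-1}\setminus Y$ with $d(y^+)\ge d(y)+\frac16$ and $d(y^-)\le d(y)-\frac16$, such that $y_j^+=y_j^-=y_j$ whenever $y_j=y_j^*$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $1\le|w(y)-w(y')|<m$. So the second terms of $d(y)$ and $d(y')$ differ by at least $\gamma$ and by less than $1/6$. The first terms are equal or differ by at least $1/3$.

(ii) Since $w(y)\equiv w(y^*)\pmod 3$, we have $\|y-y^*\|_1\ge2$. Consider the profiles whose $j$th coordinate lies between $y_j$ and $y_j^*$ for every $j$. On these profiles, $w$ takes $\|y-y^*\|_1+1\ge3$ consecutive values. So they include some $y^+$ with $\chi(y^+)=2$ and some $y^-$ with $\chi(y^-)=0$. Then $d(y^-)<\frac16$, $\frac13\le d(y)<\frac12$ and $d(y^+)\ge\frac23$.
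\end{proof}

\paragraph{The script.}
The script keeps a pool of tokens, each either blank or labeled with an element of $Y$. The pool starts with $Q_0=\lfloor C\sqrt T/(2\delta)\rfloor$ blank tokens. The script also keeps a set of \emph{abandoned} elements of $Y$, which starts empty. All choices below are made by a fixed tie-breaking rule.

In each round, let $(h,y)$ maximize the potential $\Psi$. Call the round \emph{critical} if $h\ne0$, $y\in Y$ is not abandoned, and $\Psi(h,y)-\Psi(0,y)<\delta$. In a non-critical round, play $(h,y)$. In a critical round, let $\nu$ be uniform on $\{(0,y),(h,y)\}$, and apply the first of these rules that is available.
\begin{enumerate}
\item Remove a blank token, add $\Lambda$ tokens labeled $y$, and play $\nu$.
\item Remove a token labeled $y^*\ne y$, and add $\Lambda$ tokens labeled $y$. Take $y^\pm$ from Lemma~\ref{le:d}(ii). Play $(h,y^+)$ with probability $\lambda$, play $(0,y^-)$ with probability $\lambda$, and play $\nu$ otherwise.
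\item Abandon $y$ and play $(h,y)$.
\end{enumerate}

\begin{lemma}\label{le:survive}
On every input with constant signals, $U^0$ survives, and so does $U^z$ for each $z\in Y$ that is never abandoned.
\end{lemma}
\begin{proof}
Fix one of these games. We bound the one-round regrets in each type of round.

\emph{Non-critical rounds and rule 3.} Here the maximizer $(h,y)$ is played, so no regret is positive in $U^0$. In $U^z$, only agent $1$'s regrets can differ, and only when $y=z$. Such a round is not critical, because $z$ is never abandoned. So either $h=0$, and the change benefits the action played, or $h$ leads action $0$ by at least $\delta$ in $U^0$. In both cases no regret is positive.

\emph{Agent $1$ under rules 1 and 2.} All nonzero actions of agent $1$ have the same utility. So $h$ is a best-paid nonzero action, and it is a best nonzero action against every opponent profile.

Let $\sigma=\Psi(h,y)-\Psi(0,y)\in[0,\delta)$. Against $y$, the advantage of $h$ over $0$ is $\sigma$ or $\sigma-\delta$, depending on the game. So agent $1$'s regret under $\nu$ is at most $\delta/2$ against any action.

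Since $y^\pm\notin Y$, the advantage of $h$ over $0$ against $y^\pm$ is $\sigma+d(y^\pm)-d(y)$ in all of our games. This is at least $1/6$ for $y^+$, and at most $\delta-1/6\le-1/8$ for $y^-$. Thus agent $1$ best responds at both $(h,y^+)$ and $(0,y^-)$. Moreover, its regret is at most $-1/8$ against action $0$ at the first profile, and against every nonzero action at the second.

Under rule 2, its regret against any action is therefore at most $\delta/2-\lambda/8=0$. Rule 1 is used at most $Q_0$ times. So agent $1$'s cumulative regret never exceeds $Q_0\delta/2\le C\sqrt T/4$.

\emph{Agent $j\ge2$ under rules 1 and 2.} This agent has utility $\Phi$ in all of our games. Let $b\ne y_j$, and let $y'$ be $y$ with $y_j$ replaced by $b$. The regrets against $b$ at the two profiles of $\nu$ are
\[
\Psi(h,y')-\Psi(h,y)\le0\qquad\text{and}\qquad\Psi(0,y')-\Psi(0,y)\le\sigma<\delta,
\]
where we used that $(h,y)$ maximizes $\Psi$. These two numbers differ by $|d(y')-d(y)|\ge\gamma$. So their average is at most $\delta-\gamma/2\le-\gamma/4$. By \eqref{eq:const}, under either rule the regret against $b\ne y_j$ is at most
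\begin{equation}\label{eq:gain}
-(1-2\lambda)\frac\gamma4+2\lambda\beta\ \le\ -\frac\gamma8\ \le\ -2\lambda\beta\Lambda .
\end{equation}
The regret against $y_j$ is $0$ under rule 1. It is also $0$ under rule 2 if $y_j^*=y_j$, since agent $j$ then plays $y_j$ with certainty. Otherwise it is at most $2\lambda\beta$.

Now fix any $b\in A_j$. We have shown that the one-round regret against $b$ can be positive only when a token with label $y^*$ satisfying $y_j^*\ne b$ is removed, and it is then at most $2\lambda\beta$. Assign this regret to the earlier round that created the token. That round created exactly $\Lambda$ tokens. As $b\ne y_j^*$, its own regret against $b$ was at most $-2\lambda\beta\Lambda$ by \eqref{eq:gain}. So agent $j$'s cumulative regret against $b$ is at most $0$ at all times.
\end{proof}

\begin{lemma}\label{le:count}
If $k\ge1$ profiles are abandoned within $T$ rounds, then $T\ge C^2\Lambda^{2k}$.
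\end{lemma}
\begin{proof}
For $1\le r\le k$, let $Q_r$ be the size of the pool at the $r$th abandonment. At that moment, every token carries the label being abandoned. No profile is abandoned twice. So for $0\le r<k$, all $Q_r$ tokens present at the $r$th abandonment (at the start, if $r=0$) are removed before the next abandonment.

Each removal enlarges the pool by $\Lambda-1$, so $Q_{r+1}\ge\Lambda Q_r$. Each removal also takes one round, so $T\ge Q_{k-1}\ge\Lambda^{k-1}Q_0$. Finally, $Q_0\ge C\sqrt T/(4\delta)\ge\Lambda C\sqrt T$. Hence $\sqrt T\ge C\Lambda^k$.
\end{proof}

To finish, suppose that $T<C^2\Lambda^{\kappa/3}$. By Lemma~\ref{le:count}, fewer than $\kappa/6\le|Y|/2$ profiles are abandoned on any input. By Lemma~\ref{le:survive}, $U^0$ and at least half of $\mathcal U$ survive. By Lemma~\ref{le:script}, no principal without signals $\eps$-learns in $T$ rounds. \qed

\end{document}
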